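\documentclass[prl,aps,reprint,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Higgs Portal Across The Muon Threshold With ND280}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The proposed Hyper-Kamiokande search for Higgs portal scalars from atmospheric kaons ends at the dimuon threshold. We derive a ceiling on its yield which shows that a better atmospheric flux cannot carry it much further. We then point out that existing data from the T2K near detector ND280 do cover the heavier scalars. A scalar and a heavy neutrino that leave a kaon with the same speed have the same geometric acceptance, so the T2K heavy neutrino search can be recast without simulating the beam. Under stated assumptions on the efficiency, boost and mass dependence, it excludes a band of mixing angles for scalar masses of 220--350\,MeV, down to $\theta^2=2.5\times10^{-10}$. At 250--300\,MeV this is two to four times below the values quoted for MicroBooNE and PS191.
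\end{abstract}

\maketitle

A real scalar $\phi$ that mixes with the Higgs boson is described by two numbers, its mass $m_\phi$ and the mixing angle $\theta$~\cite{Patt,PBC}. The angle fixes both the production rate and the lifetime, so every null search removes a definite part of this plane. For masses up to about 350\,MeV the scalar is emitted in $K\to\pi\phi$, and neutrino detectors exposed to many kaon decays are well placed to see it.

Archer-Smith and Zhang proposed to use the kaons made by cosmic rays and to look for $\phi\to e^+e^-$ in Hyper-Kamiokande (Hyper-K)~\cite{ASZ}. In ten years they expect hundreds of events at $m_\phi=150$\,MeV and $\theta=5\times10^{-4}$, while $\theta=10^{-4}$ is out of reach. Their sensitivity ends once $\phi\to\mu^+\mu^-$ opens. Atmospheric long-lived particles have also been studied in Refs.~\cite{ACHM,Raza}. Meanwhile, accelerators have covered much of the electron window. The leading results come from NA62~\cite{NA62}, MicroBooNE~\cite{uBee}, and two recasts~\cite{AFH,BHK} of the T2K search for heavy neutrinos~\cite{T2K}. Ref.~\cite{AFH} finds $\theta<2.3\times10^{-4}$ at 150\,MeV.

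Both recasts use electron pairs, and we have not found a T2K limit from heavier final states in the literature. Above the muon threshold, MicroBooNE reaches $\theta^2=1.09\times10^{-9}$ at 275\,MeV~\cite{uBmm}. A reanalysis of PS191 covers $\theta^2\sim10^{-9}$--$10^{-8}$ at 200--300\,MeV~\cite{PS191}, and ICARUS has made a dedicated dimuon search~\cite{ICARUS}. In this region the decay length is hundreds of meters to a few kilometers. That is too short for the atmosphere, but well suited to ND280, which stands 280\,m from the J-PARC target.

In this Letter, we first bound the atmospheric yield above the muon threshold for all values of $\theta$. We then use the empty signal regions of the T2K search to exclude scalars that decay into $\mu^+\mu^-$ and $\pi^+\pi^-$. The calculation is analytic, and its normalization comes from numbers stated in Refs.~\cite{T2K,AFH}.

We work in the minimal model, $\phi=\cos\theta\,s+\sin\theta\,h$, where $s$ is a gauge singlet and $h$ is the Higgs boson. Writing ${\rm Br}(K\to\pi\phi)=b\,\theta^2$, one has~\cite{LS,PS191}
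\begin{equation}\label{br}
b_{K^\pm}=1.6\times10^{-3}\,\frac{2p_*}{m_K},\quad
b_{K_L}=5.7\times10^{-3}\,\frac{2p_*}{m_K},
\end{equation}
where $p_*$ is the scalar momentum in the rest frame of the kaon in question. We denote its Lorentz factor in that frame by $\gamma_*$. The partial widths are $\Gamma_i=\hat\Gamma_i\theta^2$, with~\cite{PS191}
\begin{align}
\hat\Gamma_{\ell\ell}&=\frac{G_Fm_\ell^2m_\phi}{4\sqrt2\,\pi}\,\beta_\ell^3,\nonumber\\
\hat\Gamma_{\pi^+\pi^-}&=\frac{G_F}{8\sqrt2\,\pi m_\phi}
\left(\frac{2m_\phi^2+11m_\pi^2}{9}\right)^2\beta_\pi,\label{widths}
\end{align}
and $\beta_f=(1-4m_f^2/m_\phi^2)^{1/2}$. The $\pi^0\pi^0$ width is half of the second expression, evaluated with the neutral pion mass. We call the total $\hat\Gamma$, and the sum over charged pairs $\hat\Gamma_{\rm vis}$.

Let us first see how far the atmospheric search could be pushed. As in Ref.~\cite{ASZ}, the scalars start from a sphere of radius $R+H$, and the detector, of volume $V$, sits at radius $R$, with $H=10$\,km. Let $dn$ be the number of scalars emitted toward the detector per unit area, time and solid angle, for unit branching ratio. The number of decays in a time $T$ is
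\begin{equation}\label{atm}
N_{\rm atm}=VT\int\frac{d\mathcal S}{L^2}\int dn\;b\theta^2\,\frac{e^{-L/\lambda}}{\lambda},
\quad \lambda=\frac{\gamma\beta}{\hat\Gamma\theta^2},
\end{equation}
where $L$ is the distance from the surface element $d\mathcal S$. With $z=L/\lambda$, the dependence on $\theta$ is bounded by
\begin{equation}\label{zmax}
\theta^2\,\frac{e^{-L/\lambda}}{\lambda}
=\frac{\gamma\beta}{\hat\Gamma L^2}\,z^2e^{-z}
\le\frac{4}{e^2}\,\frac{\gamma}{\hat\Gamma L^2}.
\end{equation}
The integral of $\gamma$ is limited by energy conservation. Primary nucleons above the kaon threshold of 2.5\,GeV have an intensity of at most $1.8\,(E/{\rm GeV})^{-2.7}\,({\rm cm^2\,s\,sr\,GeV})^{-1}$~\cite{PDG}. They deliver at most $I_E=1.35\,{\rm GeV}/({\rm cm^2\,s\,sr})$ in any direction. Suppose that decaying kaons receive a fraction $f$ of this energy. Isotropic two-body decay gives $\langle\gamma\rangle=\gamma_*E_K/m_K$. An angular spread about the primary direction cannot raise the maximum over directions, provided that the spread is the same for all directions. Hence
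\begin{equation}
\int dn\,\gamma\le\gamma_*fI_E/m_K .
\end{equation}
The isotropic emission assumed in Ref.~\cite{ASZ} also obeys this inequality. Finally, $d\mathcal S=2\pi(1+H/R)L\,dL$ with $L\ge H$. Dropping $H/R$, we obtain
\begin{equation}\label{ceiling}
N_{\rm atm}\le\frac{4\pi}{e^2}\,
\frac{VT\,b\,\gamma_*\,fI_E}{m_K\hat\Gamma H^2}.
\end{equation}
We take $V=2.16\times10^5\,{\rm m^3}$ and $T=10$ years, and give every kaon the larger $K_L$ branching ratio. Then $N_{\rm atm}\le92f$ at 250\,MeV and $N_{\rm atm}\le9f$ at 300\,MeV, and the bound keeps falling with mass. For $f\le0.1$, the ten-event contour of Ref.~\cite{ASZ} cannot extend to 250\,MeV. It could not extend to 300\,MeV even if all of the cosmic-ray energy went into kaons.

The factor $1/H^2$ in Eq.~(\ref{ceiling}) calls for a closer source, and we turn to the beam. T2K searched for heavy neutrinos $N$ from $K^\pm$ decays, using $1.86\times10^{21}$ protons on target~\cite{T2K}. The signal was a pair of oppositely charged tracks starting in the $6.3\,{\rm m^3}$ of gas in the ND280 time projection chambers. The channels were $\mu^\pm\pi^\mp$, $e^-\pi^+$, $e^+\pi^-$, $\mu^+\mu^-$ and $e^+e^-$. No event was found in any of them.

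Consider any neutral particle $X$ made in a two-body decay of $K^\pm$. Let $dN_K$ be the distribution of kaon decays in position, time and four-velocity $u_K$. It contains all the effects of the target, horns and beam dump, and we will not need its form. Because the kaon has no spin, the four-velocity $u$ of $X$ is distributed as
\begin{equation}\label{dP}
dP=\frac{\delta(u_K\cdot u-\gamma_*)}{4\pi\sqrt{\gamma_*^2-1}}\,\frac{d^3u}{u^0}.
\end{equation}
This expression is Lorentz invariant, and in the kaon frame it is isotropic with unit norm. The number of selected decays is
\begin{equation}\label{rate}
N_X={\rm Br}\;\Gamma_{\rm vis}\int dN_K\!\int dP\!\int_{\rm gas}\!dL\;
\frac{\epsilon}{\gamma\beta}\,e^{-L\Gamma/\gamma\beta},
\end{equation}
where $L$ runs along the trajectory, $\gamma\beta=|\vec u|$, and $\epsilon$ is the selection efficiency. Let $Y$ be the integral in Eq.~(\ref{rate}) without the exponential. Apart from $\epsilon$, it depends on the masses only through $\gamma_*$. Two particles with equal $\gamma_*$ therefore have the same distribution of trajectories, boosts and arrival times, in any beamline.

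We apply this to $K\to\pi\phi$ and $K\to eN$. For a recoiling particle of mass $m'$, one has $\gamma_*=(m_K^2+m_X^2-m'^2)/(2m_Km_X)$. Solving for $m_X$ gives the matched masses
\begin{align}
m_\phi&=m_K\gamma_*-\sqrt{m_K^2(\gamma_*^2-1)+m_\pi^2},\nonumber\\
m_N&=m_K\left(\gamma_*-\sqrt{\gamma_*^2-1}\right).\label{match}
\end{align}
Scalars of 220--350\,MeV are matched to heavy neutrinos of 245--455\,MeV, all inside the range studied by T2K. Translations between the two models were made before in Refs.~\cite{KM,AFH}, relying on $m_\mu\approx m_\pi$, and a general recast for similar kinematics was given in Ref.~\cite{Beltran}. Matching the velocities removes that kinematic approximation.

For a heavy neutrino with electron mixing $U_e^2$, write ${\rm Br}(K\to eN)=b_NU_e^2$ and $\Gamma(N\to e^\pm\pi^\mp)=\hat\Gamma_NU_e^2$. With $x_i=m_i^2/m_K^2$, the standard expressions are~\cite{GS}
\begin{align}
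b_N&={\rm Br}(K\to\mu\nu)\,\frac{x_N(1-x_N)^2}{x_\mu(1-x_\mu)^2},\nonumber\\
\hat\Gamma_N&=\frac{G_F^2f_\pi^2|V_{ud}|^2m_N^3}{8\pi}
\left(1-\frac{m_\pi^2}{m_N^2}\right)^2 .\label{hnl}
\end{align}
We use ${\rm Br}(K\to\mu\nu)=0.636$, $f_\pi=130.2$\,MeV and $|V_{ud}|=0.974$. Both charge modes are counted in $\hat\Gamma_N$, which is the conservative choice for our purpose.

The heavy neutrino is long lived enough to drop the exponential in Eq.~(\ref{rate}), but the scalar is not. Suppose that at each velocity the scalar efficiency is at least $r$ times that of $N\to e\pi$. Let $1/w$ be the mean of $1/\gamma\beta$ over the selected $N$ decays. Since $L$ is at most the baseline $L_0\simeq285$\,m, Jensen's inequality gives
\begin{equation}\label{ratio}
\frac{N_\phi}{N_N}\ge r\,
\frac{b\,\hat\Gamma_{\rm vis}\,\theta^4}{b_N\hat\Gamma_NU_e^4}\,
e^{-L_0\hat\Gamma\theta^2/w}.
\end{equation}
From here on $b=b_{K^\pm}$. We omit the scalars from $K_L$ decays, which can only add to the signal.

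With no observed events, the likelihood depends on the expected signal $N_X$ only through $e^{-N_X}$. The 90\% limit on $N_N$ is thus also a limit on $N_\phi$, summed over channels. Let $U^2_{\rm lim}$ be the T2K limit from the single channel $K\to eN$, $N\to e\pi$. A scalar is excluded if
\begin{equation}\label{exclusion}
r\left(\frac{\theta^2}{\theta_0^2}\right)^2e^{-L_0\hat\Gamma\theta^2/w}>1,
\end{equation}
where
\begin{equation}\label{k}
\theta_0^2=k\,U_{\rm lim}^2,\qquad
k=\left(\frac{b_N\hat\Gamma_N}{b\,\hat\Gamma_{\rm vis}}\right)^{1/2}.
\end{equation}
The factor $k$ is listed in Table~\ref{main}. It is below 0.1 throughout the listed range from 250\,MeV upward.

T2K quotes $U_e^2<10^{-9}$ at $m_N=390$\,MeV. This value comes from a combination of channels, and they report that the combined limits are 2--3 times stronger than the single-channel ones~\cite{T2K}. We take the unfavorable end, $U_{\rm lim}^2=3\times10^{-9}$. At this mass $\gamma_*=1.028$, $b_N=1.34$ and $\hat\Gamma_N=3.93\times10^{-15}$\,GeV. The matched scalar has $m_\phi=325$\,MeV, and
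\begin{equation}\label{anchor}
b\,\hat\Gamma_{\rm vis}\,\theta_0^4=4.75\times10^{-32}\,{\rm GeV},
\quad \theta_0^2=2.1\times10^{-10}.
\end{equation}
No model of the kaon flux enters this number beyond T2K's own.

For other masses, Eq.~(\ref{k}) can be applied point by point to Fig.~5 of Ref.~\cite{T2K}. We have not digitized that figure. Instead we follow Refs.~\cite{AFH,BHK}, which give the new particle the spectrum of the ordinary neutrinos from kaons and note that this underestimates the flux of heavy daughters. Since $1/\gamma\beta=m_\phi/p$, this prescription makes $Y$ proportional to $m_\phi$, and the limit takes the form
\begin{equation}\label{C}
m_\phi\,b\,\hat\Gamma_{\rm vis}\,\theta_0^4=C .
\end{equation}
We can determine $C$ in two ways. Eq.~(\ref{anchor}) gives $1.54\times10^{-32}\,{\rm GeV^2}$. The electron-pair limit $\theta<2.3\times10^{-4}$ at 150\,MeV~\cite{AFH}, where $b=1.30\times10^{-3}$ and $\hat\Gamma_{ee}=2.57\times10^{-14}$\,GeV, gives $1.40\times10^{-32}\,{\rm GeV^2}$. We adopt a value weaker than both,
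\begin{equation}\label{Cvalue}
C=1.6\times10^{-32}\,{\rm GeV^2}.
\end{equation}
The two determinations involve different efficiencies, so their close agreement is partly accidental. Eq.~(\ref{C}) is an approximation at the level of the earlier recasts. It is not needed at 325\,MeV.

Two more inputs are required. The first is the efficiency ratio, for which we assume $r=1$. The T2K cuts demand a pair mass below 700\,MeV, a total momentum within about $7^\circ$ of the beam, and an opening angle below $90^\circ$. A fully visible two-body decay in this off-axis beam satisfies the first two. For the third, a decay at angle $\vartheta$ in the scalar frame has
\begin{equation}
\vec p_1\cdot\vec p_2=\frac{m_\phi^2}{4}
\left[\gamma^2\beta^2\left(1-\beta_f^2\cos^2\vartheta\right)-\beta_f^2\right].
\end{equation}
This is positive for all $\vartheta$ when $\gamma\beta>\beta_f/\sqrt{1-\beta_f^2}$, which is at most 1.33 in our mass range. Muons and pions have nearly the same energy loss in the gas, and a pair that is misidentified as $\mu\pi$ still falls in an empty channel. T2K also finds the $\mu\pi$ efficiency to be slightly higher than the others, because muon tracks are easier to reconstruct. We start at 220\,MeV to stay away from nearly collinear muons.

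The second input is the boost, for which we assume $w=3$. A kaon at rest in the center-of-mass frame of a 30\,GeV proton-nucleon collision has $\gamma\beta=4$, and forward kaons are faster. Attenuation matters mainly at 300\,MeV and above, where $\gamma_*\le1.06$ and the scalar nearly shares the kaon's velocity.

\begin{table*}[t]
\caption{Higgs portal scalars excluded at the 90\% level by the T2K search, from Eqs.~(\ref{exclusion}), (\ref{C}) and (\ref{Cvalue}) with $r=1$ and $w=3$. The matched mass $m_N$ and the factor $k$ convert any single-channel T2K limit on $U_e^2$ into $\theta_0^2$ without using Eq.~(\ref{C}). The 325\,MeV row also follows directly from Eq.~(\ref{anchor}).}\label{main}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$m_\phi$ (MeV) & $m_N$ (MeV) & $b/10^{-4}$ & $\hat\Gamma_{\rm vis}/10^{-10}$\,GeV & $\hat\Gamma/10^{-10}$\,GeV & $k$ & $\theta_0^2/10^{-10}$ & excluded $\theta^2$\\
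\hline
220 & 245 & 10.8 & 0.347 & 0.347 & 0.183 & 13.9 & $1.4\times10^{-9}$ to $7\times10^{-7}$\\
250 & 282 & 9.58 & 2.79 & 2.79 & 0.097 & 4.89 & $5.1\times10^{-10}$ to $7\times10^{-8}$\\
275 & 314 & 8.35 & 5.28 & 7.02 & 0.093 & 3.63 & $3.9\times10^{-10}$ to $2.5\times10^{-8}$\\
300 & 349 & 6.89 & 15.6 & 19.8 & 0.068 & 2.23 & $2.5\times10^{-10}$ to $7\times10^{-9}$\\
325 & 390 & 5.02 & 22.0 & 27.9 & 0.069 & 2.11 & $2.5\times10^{-10}$ to $4.5\times10^{-9}$\\
340 & 422 & 3.47 & 25.5 & 32.2 & 0.069 & 2.31 & $2.9\times10^{-10}$ to $3.5\times10^{-9}$\\
350 & 455 & 1.86 & 27.7 & 35.0 & 0.062 & 2.98 & $4.3\times10^{-10}$ to $2.5\times10^{-9}$
\end{tabular}
\end{ruledtabular}
\end{table*}

Table~\ref{main} contains our main result. The edges of each excluded interval are $\theta^2=x\,\theta_0^2$, where $x$ solves
\begin{equation}
2\ln x=\kappa x,\qquad \kappa=L_0\hat\Gamma\theta_0^2/w .
\end{equation}
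At 325\,MeV, for example, the proper decay length at $\theta_0$ is 335\,m, so $\kappa=0.28$ and the roots are $x=1.18$ and $21.7$. This excludes
\begin{equation}
1.6\times10^{-5}<\theta<6.7\times10^{-5}.
\end{equation}
The lower edge is set by the rate, and the upper edge by decays on the way to the detector. The whole band lies at masses beyond the Hyper-K contours of Ref.~\cite{ASZ}. Its lowest angle is six times smaller than the value $10^{-4}$ that was out of reach there.

The band also extends below the values quoted for other laboratory searches. At 275\,MeV its lower edge is 2.8 times below the MicroBooNE limit~\cite{uBmm}. A scalar at that limit would give six times the number of events that T2K allows. The efficiency and Eq.~(\ref{C}) would therefore have to overestimate the yield by a combined factor of six for the gain to disappear. At 250--300\,MeV the edge is two to four times below the $\theta^2\sim10^{-9}$ quoted for PS191~\cite{PS191}. This agrees with the electron channel, where Ref.~\cite{AFH} finds T2K ahead of PS191 by a factor of about four in $\theta^2$. ICARUS describes its limit as the strongest among dedicated searches~\cite{ICARUS}. We did not have its contour in numerical form and make no point-by-point comparison with it. Supernova bounds~\cite{SN} rest on different assumptions and are not included.

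The lower edge depends only mildly on our inputs. At 325\,MeV, in units of $10^{-10}$, it moves from 2.5 to 2.8 for $w=2$, and to 2.3 for $w=5$. Halving $r$ raises it to 3.9. Pion rescattering increases the widths in Eq.~(\ref{widths})~\cite{Winkler}, and doubling both pion widths lowers the edge to 2.2. If no pion pair were selected at all, it would be 4.0. Taking the favorable end of T2K's range, $U_{\rm lim}^2=2\times10^{-9}$, gives 1.5. The upper edge is less certain, since it grows roughly in proportion to $w/\hat\Gamma$. Scattering in the dump and soil is negligible, because the mean free path in rock exceeds $10^5$\,km~\cite{ASZ}.

In summary, the atmospheric search for the Higgs portal scalar cannot be extended far above the muon threshold, but ND280 has already collected the data needed there. Subject to the three assumptions stated above, these data exclude scalars of 220--350\,MeV with mixing angles as small as $1.6\times10^{-5}$. We do not improve on the existing limits below the muon threshold. The argument uses no property of the scalar other than its two-body production and decay. For any particle $X$ in this mass range with $c\tau\gg100$\,m, including an axion-like particle, Eq.~(\ref{Cvalue}) reads
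\begin{align}
&{\rm Br}(K^+\to\pi^+X)\,{\rm Br}(X\to\mu^+\mu^-)\nonumber\\
&\qquad\lesssim2.7\times10^{-13}\left(\frac{c\tau}{\rm km}\right)
\left(\frac{300\,{\rm MeV}}{m_X}\right).
\end{align}

An analysis by the T2K collaboration would replace our assumptions with simulated efficiencies and spectra. It could also include $K_L$ decays and cut on the pair mass. For the full T2K exposure with the upgraded detector, Ref.~\cite{AFH} projects that the electron-pair limit will improve from $\theta=2.3\times10^{-4}$ to $1.5\times10^{-4}$. The same gain in rate would bring the limit near 300\,MeV to $\theta^2\approx10^{-10}$.

\end{document}
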